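\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\type}{{\rm type}}
\renewcommand{\Re}{{\sf Re}\,}
\renewcommand{\Im}{{\sf Im}\,}
\numberwithin{equation}{section}

\begin{document}
\title[Simultaneous models and their types]{Simultaneous models for holomorphic self-maps of the ball: arbitrary families and admissible types}
\author{Claude}
\date{Autonomous unpublished manuscript}

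\begin{abstract}
We extend the simultaneous linearization theorem of Arosio and Bracci from finite commuting families of holomorphic self-maps of $\B^q$ to all families which generate a right reversible semigroup. No assumption on the family is needed if $q=1$, while some assumption is needed if $q\geq 2$. We then determine all the triples $(\type(f),\type(g),\type(f,g))$ which occur for a hyperbolic map $f$ commuting with a parabolic map $g$. In particular, a hyperbolic self-map of $\B^2$ can commute with a parabolic self-map of type one and zero step.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we ask which families of holomorphic self-maps of the unit ball $\B^q\subset\C^q$ can be linearized simultaneously. We also find all the dimensions that the resulting models can have when a hyperbolic map commutes with a parabolic one.

We first fix the terminology. A {\sl quasi-model} for a family $\F$ of holomorphic self-maps of $\B^q$ is a triple $(\Lambda,h,(\varphi_f)_{f\in\F})$. Here $\Lambda$ is a complex manifold, always assumed in this paper to be Kobayashi hyperbolic, $h\colon\B^q\to\Lambda$ is holomorphic, and each $\varphi_f$ is an automorphism of $\Lambda$ which makes the following diagram commute:
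$$\xymatrix{\B^q\ar[r]^{f}\ar[d]_{h}& \B^q\ar[d]^{h}\\
\Lambda\ar[r]^{\varphi_f}& \Lambda.}$$
A quasi-model $(Z,\ell,(\tau_f))$ is {\sl universal} if for every quasi-model $(\Lambda,h,(\varphi_f))$ there is exactly one holomorphic map $\eta\colon Z\to\Lambda$ with $h=\eta\circ\ell$ and $\eta\circ\tau_f=\varphi_f\circ\eta$ for all $f\in\F$. This determines the base $Z$ up to biholomorphism.

In the disc $\D$, the use of models to study commuting maps goes back to Cowen \cite{Co}; for the present state of that theory see Contreras, D\'iaz-Madrigal and Gumenyuk \cite{CDG1,CDG2}. For a single self-map of $\B^q$, a universal quasi-model whose base is a ball $\B^d$, $0\le d\le q$, was constructed by Arosio and Bracci \cite{AB1} in the univalent case and by Arosio \cite{A} in general. The construction was carried over to strongly convex domains in \cite{AAG}. The main theorem of \cite{AB2} provides such a model for every {\sl finite} family of {\sl commuting} self-maps of $\B^q$. It is called the {\sl canonical Kobayashi hyperbolic semi-model} (CSM), and $d$ is called the {\sl type} of the family.

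Our first result removes finiteness and relaxes commutativity. Let $S$ be the semigroup generated by $\F$ and the identity. Denoting Kobayashi distances by $k$, set
$$k_\F(x,y)\coloneqq\inf_{s\in S}k(s(x),s(y)),\qquad x,y\in\B^q.$$
The semigroup $S$ is {\sl right reversible} if for all $s,t\in S$ there are $s',t'\in S$ with $s'\circ s=t'\circ t$.

\begin{theorem}\label{thm-model}
For a family $\F$ of holomorphic self-maps of $\B^q$ the following are equivalent:
\begin{enumerate}
\item $f^*k_\F=k_\F$ for all $f\in\F$;
\item $\F$ has a universal quasi-model $(\B^d,\ell,(\tau_f))$ with $0\le d\le q$ and $\ell^*k=k_\F$.
\end{enumerate}
In this case $f\mapsto\tau_f$ extends to a homomorphism $S\to{\rm aut}(\B^d)$, and $\B^d=\bigcup_{s\in S}\tau_s^{-1}(\ell(\B^q))$. The conditions hold whenever $S$ is right reversible, and in particular for every commuting family, of any cardinality.
\end{theorem}

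If the formula $\ell^*k=k_\F$ is not required, one may hope to do without any assumption on $\F$. This is possible only in dimension one.

\begin{theorem}\label{thm-sharp}
Every family of holomorphic self-maps of $\D$ has a universal quasi-model whose base is $\D$ or a point. For every $q\ge2$ there are two univalent self-maps of $\B^q$ with a universal quasi-model whose base is not biholomorphic to a ball.
\end{theorem}

The second and longer part of the paper concerns obstructions to commutation. A self-map of $\B^q$ without fixed points is {\sl hyperbolic} or {\sl parabolic} according to whether its dilation at the Denjoy--Wolff point is less than $1$ or equal to $1$. The {\sl step} of a self-map $g$ at $x$ is $\lim_n k(g^n(x),g^{n+1}(x))$.

In the disc a hyperbolic map $f$ never commutes with a parabolic map $g$, by a theorem of Cowen \cite{Co}. De Fabritiis and Gentili \cite{GdF} showed that this remains true in $\B^q$ when $f$ is an automorphism. Arosio and Bracci \cite[Theorem 1.3]{AB2} excluded commutation in three cases: when $\type(f)=q$, when $\type(g)=0$, and when $\type(g)=1$ and $g$ has a point of nonzero step. They gave commuting examples whenever $1\le\type(f)\le q-1$ and $2\le\type(g)\le q$, and they suggested that the hypothesis on the step might be redundant. Later Arosio, Bracci and Gaussier \cite{ABG} found parabolic maps of type $1$ whose step vanishes identically. Thus the hypothesis is not automatic. To our knowledge it has remained open whether such a map can commute with a hyperbolic one.

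We answer this question as part of a complete classification, which includes the type of the pair.

\begin{theorem}\label{thm-types}
Let $f,g$ be commuting holomorphic self-maps of $\B^q$, with $f$ hyperbolic and $g$ parabolic. Set $u=\type(f)$, $v=\type(g)$ and $d=\type(f,g)$.
\begin{enumerate}
\item If $g$ has nonzero step at every point, then
$$1\le d\le\min\{u,v-1\},\qquad u+v-d\le q.$$
\item If $g$ has a point of zero step, then
$$1\le d\le\min\{u,v\},\qquad u+v-d\le q-1.$$
\end{enumerate}
Conversely, in each case every triple of integers $(u,v,d)$ satisfying the inequalities is realized by the time-one maps of two commuting one-parameter semigroups. In case {\rm(2)} the step of $g$ can be taken identically zero.
\end{theorem}

\begin{corollary}\label{cor-types}
There is a hyperbolic self-map of $\B^q$ of type $u$ commuting with a parabolic self-map of type $v$ if and only if $1\le u\le q-1$ and $1\le v\le q$. In particular, for every $q\geq 2$ the hypothesis on the step in \cite[Theorem 1.3(3)]{AB2} cannot be removed.
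\end{corollary}

In each case of Theorem \ref{thm-types} the first chain of inequalities follows quickly from \cite{AB2}. The new obstruction is the bound on $u+v-d$. It resembles Sylvester's rank inequality, but it is not a consequence of commutation alone. For instance, the parabolic self-maps $z+1$ and $z+i$ of the first quadrant of $\C$ have $u=v=q=1$ and $d=0$. The proof, in Section \ref{obstructions}, plays the exponential contraction of $g$ in the model of $f$ against a Harnack type estimate for Jacobians.

The examples are given in Section \ref{examples}. As in \cite{ABG}, we embed the ball as an absorbing domain in a product. Here the domain has to be absorbing for two commuting flows, and we obtain it from an explicit pair of vector fields.

\section{Semi-models for arbitrary families}

We shall use Arosio's theorem on direct limits \cite[Theorem 2.11]{A}, which builds on work of Forn\ae ss and Sibony \cite{FS}. For the ball it reads as follows.

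\begin{theorem}[Arosio]\label{limit}
Let $(t_n)_{n\ge0}$ be holomorphic self-maps of $\B^q$, and set $F_{m,n}\coloneqq t_{n-1}\circ\dots\circ t_m$ for $m\le n$. There are $0\le d\le q$ and holomorphic maps $\alpha_m\colon\B^q\to\B^d$ such that
$$\alpha_{m+1}\circ t_m=\alpha_m,\qquad \bigcup_m\alpha_m(\B^q)=\B^d,\qquad \alpha_m^*k=\lim_{n\to\infty}F_{m,n}^*k.$$
If $\Lambda$ is Kobayashi hyperbolic and the holomorphic maps $h_m\colon\B^q\to\Lambda$ satisfy $h_{m+1}\circ t_m=h_m$, then there is a holomorphic map $\eta\colon\B^d\to\Lambda$ with $h_m=\eta\circ\alpha_m$ for all $m$.
\end{theorem}

The next lemma is a well-known case of Calabi's rigidity theorem \cite{Ca}.

\begin{lemma}\label{calabi}
If $\alpha,\beta\colon\B^q\to\B^d$ are holomorphic and $\alpha^*k=\beta^*k$, then $\beta=\tau\circ\alpha$ for some automorphism $\tau$ of $\B^d$.
\end{lemma}
\begin{proof}
We may assume $\alpha(0)=\beta(0)=0$. Then $\|\alpha\|^2=\|\beta\|^2$. By polarization $\langle\alpha(x),\alpha(y)\rangle=\langle\beta(x),\beta(y)\rangle$ for all $x,y$, so $\alpha(x)\mapsto\beta(x)$ extends to a unitary map.
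\end{proof}

\begin{remark}\label{automatic}
Let $(Z,\ell,(\tau_f))$ be a quasi-model such that $\ell(\B^q)$ has interior points. To prove that it is universal, it suffices to write the map $h$ of any other quasi-model as $\eta\circ\ell$ with $\eta$ holomorphic. The uniqueness of $\eta$ and the relations $\eta\circ\tau_f=\varphi_f\circ\eta$ then follow from the identity principle.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-model}]
Clearly (2) implies (1). Assume (1). We claim that for every compact $K\subset\B^q$ and every $\varepsilon>0$ there is $t\in S$ with
\begin{equation}\label{almost}
t^*k\le k_\F+\varepsilon\quad\text{on }K\times K.
\end{equation}
Both $t^*k$ and $k_\F$ are $1$-Lipschitz in each variable, so it is enough to treat finitely many pairs of points. Suppose that $t$ works for some pairs, and let $(x,y)$ be one more. Since $k_\F(t(x),t(y))=k_\F(x,y)$, there is $t'\in S$ such that $t'\circ t$ works for $(x,y)$. It still works for the previous pairs, and the claim follows.

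Choose $t_n\in S$ inductively so that \eqref{almost} holds with $\varepsilon=1/(n+1)$ and $K=\bigcup_{m\le n}F_{m,n}(\{x:k(0,x)\le n\})$. The maps given by Theorem \ref{limit} then satisfy $\alpha_m^*k=k_\F$ for all $m$. Set $\ell\coloneqq\alpha_0$. By Lemma \ref{calabi} we have $\alpha_m=\beta_m\circ\ell$ with $\beta_m\in{\rm aut}(\B^d)$. The $\sigma$-compact sets $\beta_m(\ell(\B^q))$ cover $\B^d$, so $\ell(\B^q)$ has interior points by Baire's theorem.

For $s\in S$ we have $(\ell\circ s)^*k=\ell^*k$. Hence $\ell\circ s=\tau_s\circ\ell$ for an automorphism $\tau_s$. This automorphism is unique, so $s\mapsto\tau_s$ is a homomorphism. From $\alpha_m\circ F_{0,m}=\ell$ we get $\beta_m=\tau_{F_{0,m}}^{-1}$, and therefore $\B^d=\bigcup_s\tau_s^{-1}(\ell(\B^q))$.

Let $(\Lambda,h,(\varphi_f))$ be a quasi-model. Writing $t_n$ as a word in $\F$, we find an automorphism $\psi_n$ of $\Lambda$ with $h\circ t_n=\psi_n\circ h$. The maps $h_m\coloneqq(\psi_{m-1}\circ\dots\circ\psi_0)^{-1}\circ h$ satisfy $h_{m+1}\circ t_m=h_m$. Thus $h=\eta\circ\ell$ by Theorem \ref{limit}, and (2) follows from Remark \ref{automatic}.

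Finally, the inequality $f^*k_\F\ge k_\F$ always holds. Let $S$ be right reversible and let $t\in S$. Choosing $s',t'\in S$ with $s'\circ f=t'\circ t$, we get $f^*k_\F\le(t'\circ t)^*k\le t^*k$. Taking the infimum over $t$ gives (1).
\end{proof}

\begin{remark}
If $\F$ is commuting, so are the $\tau_f$. For a finite commuting family we thus recover the CSM of \cite{AB2}.
\end{remark}

The next two propositions prove Theorem \ref{thm-sharp}.

\begin{proposition}
Every family $\F$ of holomorphic self-maps of $\D$ has a universal quasi-model whose base is $\D$ or a point.
\end{proposition}
\begin{proof}
If $h$ is constant in every quasi-model, a point will do. Otherwise every $f\in\F$ is nonconstant, hence open.

We first show that a quasi-model $(\Lambda,h,(\varphi_f))$ with $h$ nonconstant factors through one with base $\D$. The germs of irreducible analytic curves in $\Lambda$, with their local normalizations as charts, form a disjoint union of Riemann surfaces. The automorphisms of $\Lambda$ act on this space. Its projection to $\Lambda$ is holomorphic and is nonconstant on each component. Let $\tilde h(x)$ be the image under $h$ of the germ of $\D$ at $x$. Then $\tilde h$ is a holomorphic lift of $h$, and $\tilde h\circ f=\varphi_f\circ\tilde h$ because $f$ is open. So every $\varphi_f$ preserves the component $R$ which contains $\tilde h(\D)$. Since $\Lambda$ contains no entire curve, $R$ is covered by $\D$. Lifting $\tilde h$ and the $\varphi_f$ to this covering gives the required quasi-model.

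Let $\mathcal H$ be the compact set of holomorphic maps $h\colon\D\to\D$ with $h(0)=0$ and $(h\circ f)^*k=h^*k$ for all $f\in\F$. By Lemma \ref{calabi} these are exactly the maps fixing $0$ which occur in quasi-models with base $\D$. Fix a point at which some element of $\mathcal H$ has nonzero derivative, and let $\ell\in\mathcal H$ maximize the hyperbolic derivative at that point.

Given any quasi-model $(\Lambda,h,(\varphi_f))$, apply the previous construction to $(\ell,h)\colon\D\to\D\times\Lambda$. We obtain $h_0\in\mathcal H$ and holomorphic maps $\eta_1,\eta_2$ with $\ell=\eta_1\circ h_0$ and $h=\eta_2\circ h_0$. By maximality and the Schwarz--Pick lemma, $\eta_1$ is an automorphism of $\D$. Hence $h=\eta_2\circ\eta_1^{-1}\circ\ell$, and Remark \ref{automatic} applies.
\end{proof}

From now on $\H$ is the right half-plane, and we identify $\B^q$ with the Siegel half-space
$$\H^q\coloneqq\{(z,w)\in\C\times\C^{q-1}:\rho(z,w)>0\},\qquad \rho(z,w)\coloneqq\Re z-\|w\|^2.$$
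The convex cone $D\coloneqq\{(z,w):\Re z>\sqrt{(\Im z)^2+\|w\|^2}\}$ is mapped biholomorphically onto $\H^q$ by $(z,w)\mapsto(z^2,w)$.

\begin{proposition}
Let $q\ge2$. The self-maps $f_\pm(z,w)\coloneqq(2z+1\pm i,2w)$ of $D$ have a universal quasi-model with base $Z\coloneqq\{\Re z+1>\|w\|\}$, and $Z$ is not biholomorphic to a ball.
\end{proposition}
\begin{proof}
The map $(z,w)\mapsto(2z/(1-z),\,w/(1-z)^2)$ is a biholomorphism from the bounded circular domain $\{|z|^2+\|w\|<1\}$ onto $Z$. This domain has nonsmooth boundary, so it is not linearly equivalent to $\B^q$. By Cartan's theorem on circular domains, it is not biholomorphic to $\B^q$.

Since $(1\pm i,0)\in\overline D$, the maps $f_\pm$ send $D$ into itself. They are automorphisms of $Z\supset D$, so the inclusion gives a quasi-model. By Remark \ref{automatic}, it remains to show that the map $h$ of any quasi-model extends holomorphically to $Z$.

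For a word $s$ in $f_\pm$, let $\varphi_s$ be the corresponding word in $\varphi_{f_\pm}$. The map $\varphi_s^{-1}\circ h\circ s$ extends $h$ to the convex domain $s^{-1}(D)=D+s^{-1}(0)$. Any two of these domains meet in a convex set containing $D$. Hence $h$ extends to their union $U$. The points $s^{-1}(0)$ are $(-1+2^{-n}+i\sum_{l=1}^n\pm2^{-l},0)$, so $U$ is the convex domain $D+\{(-1+it,0):|t|\le1\}$.

In the same way, $\varphi_s\circ h\circ s^{-1}$ extends $h$ to the convex domain $s(U)\supset U$, and these extensions agree on overlaps. The union of the domains $s(U)$ is $D+\{(-1+it,0):t\in\mathbb R\}=Z$.
\end{proof}

\section{Obstructions to commutation in the unit ball}\label{obstructions}

We normalize the Kobayashi distance $k$ and the Kobayashi metric $\kappa$ by $k_\H(1,t)=|\log t|$ for $t>0$. The {\sl divergence rate} of a self-map $f$ is $c(f)\coloneqq\lim_n k(x,f^n(x))/n$. It is positive if and only if $f$ is hyperbolic \cite{AB1}. The following statement collects Theorems 2.17, 2.35, 3.14 and Propositions 2.23, 2.27, 2.36 of \cite{AB2}, numbered as in the arXiv version.

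\begin{theorem}[Arosio--Bracci]\label{known}
Let $(\B^u,\ell,\tau)$ be a CSM for a holomorphic self-map $f$ of $\B^q$.
\begin{enumerate}
\item We have $(f^n)^*k\to\ell^*k$, $(f^n)^*\kappa\to\ell^*\kappa$ and $c(\tau)=c(f)$. For every $x$, the map $\ell$ has rank $u$ at $f^n(x)$ for $n$ large.
\item If $g$ commutes with $f$, there is a holomorphic self-map $\Gamma_f(g)$ of $\B^u$ which commutes with $\tau$ and satisfies $\ell\circ g=\Gamma_f(g)\circ\ell$. Its divergence rate is $c(g)$ and its type is $\type(f,g)$.
\item If $f$ is hyperbolic and $u=q$, then $f$ commutes with no parabolic map.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $\phi\colon\B^q\to\B^p$ be holomorphic, with $p\le q$. We denote by $\nu_1(\phi,x)\ge\nu_2(\phi,x)\ge\cdots$ the singular values of the differential $\phi'(x)$ with respect to the Kobayashi metrics, which are Hermitian. We complete this sequence with zeros, and set
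$$J_r\phi(x)\coloneqq\nu_1(\phi,x)\cdots\nu_r(\phi,x).$$
\end{definition}

All singular values are at most $1$, so $J_r\le\nu_r$. Since $J_r\phi$ is the norm of the $r$-th exterior power of $\phi'$, it is submultiplicative under composition.

Let $\phi$ be a self-map of $\B^q$, let $\psi\colon\B^q\to\B^p$, and let $r+r'>q$. Then
\begin{equation}\label{sylvester}
\nu_{r+r'-q}(\psi\circ\phi,x)\ge J_r\psi(\phi(x))\,J_{r'}\phi(x).
\end{equation}
Indeed, $\phi'$ multiplies lengths by at least $\nu_{r'}(\phi,x)$ on a subspace $V'$ of dimension $r'$, and $\psi'$ multiplies them by at least $\nu_r(\psi,\phi(x))$ on a subspace $V$ of dimension $r$. The space $V'\cap(\phi')^{-1}(V)$ has dimension at least $r+r'-q$.

By homogeneity and the Cauchy estimates, there is $\varepsilon_0=\varepsilon_0(q)>0$ such that for all $\phi$ and $r$
\begin{equation}\label{equi}
k(x,x')\le\varepsilon_0\quad\Longrightarrow\quad|J_r\phi(x)-J_r\phi(x')|\le 1/4.
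\end{equation}

\begin{lemma}\label{harnack}
Let $\phi\colon\B^q\to\B^p$ and $\gamma\colon\D\to\B^q$ be holomorphic. If $1/8\le|a|<1$ and $J_r\phi(\gamma(a))\ge1/4$, then
$$-\frac1{2\pi}\int_0^{2\pi}\log J_r\phi\big(\gamma(e^{it}/4)\big)\,dt\le\frac{50q}{1-|a|}.$$
\end{lemma}
\begin{proof}
Note that $r\le q$. We may assume $a>0$, $\gamma(a)=0$ and $\phi(0)=0$. Let $R\coloneqq(1+a)/2$. For $|\xi|<R$ the Schwarz lemma gives
$$\frac1{1-\|\gamma(\xi)\|^2}\le\frac{|1-a\xi|^2}{(1-a^2)(1-|\xi|^2)}\le|E(\xi)|,\qquad E(\xi)\coloneqq\frac{2(1-a\xi)^2}{(1-a)^2}.$$
Let $F(\xi)$ be the $r$-th exterior power of the matrix $\phi'(\gamma(\xi))$, measured in the Euclidean operator norm. In a ball we have $2\|X\|\le\kappa(x;X)\le2\|X\|/(1-\|x\|^2)$. Therefore $\|F/E^r\|\le (J_r\phi)\circ\gamma\le1$ for $|\xi|<R$. The function $U\coloneqq-\log\|F/E^r\|$ is thus nonnegative and superharmonic on this disc. Since $|E(a)|\le8$, we have $U(a)\le r\log8+\log4$.

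It suffices to bound the mean $\mu$ of $U$ on $|\xi|=1/4$. Replace $U$ inside this circle by its Poisson integral. The new function $\tilde U\le U$ is nonnegative and superharmonic, and Harnack's inequality gives $\tilde U\ge\mu/3$ for $|\xi|\le1/8$. By the minimum principle on $1/8<|\xi|<R$,
$$U(a)\ge\frac\mu3\,\frac{\log(R/a)}{\log(8R)}\ge\frac{\mu(1-a)}{6\log8}.$$
The lemma follows, since $6\log8\,(r\log8+\log4)\le50q$.
\end{proof}

\begin{lemma}\label{orbit}
Let $g$ be a holomorphic self-map of $\B^q$ without fixed points, with CSM $(\B^v,\ell,\tau)$, $v\ge1$. Let $x_n=g^n(x_0)$ be an orbit, and set $\sigma_n\coloneqq k(x_n,x_{n+1})$.
\begin{enumerate}
\item We have $J_v\ell(x_n)\to1$, and $J_vg^j\ge J_v\ell$ for all $j$.
\item If $\sigma_n\to0$, then for $n$ large we have $J_{v+1}g^j(x_n)\ge1/4$ for all $j$ such that $\sigma_{n+j}\ge\sigma_n/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
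(1) From $\ell=\tau^{-j}\circ\ell\circ g^j$ we get $J_v\ell(x)\le J_v\ell(g^j(x))\,J_vg^j(x)$, which gives the second assertion. By Theorem \ref{known}(1) we may assume $J_v\ell(x_0)>0$, and we have $J_vg^j(x_0)\to J_v\ell(x_0)$. The same inequality now gives the first assertion.

(2) Suppose that the assertion fails for a sequence of pairs $(n,j)$ with $n\to\infty$. Use automorphisms in the sources and targets to move $x_n$, $g^j(x_n)$ and $\ell(x_n)$ to the origin. Along a subsequence, the differentials of $g^j$ and of $\ell$ converge to linear maps $A$ and $L$, and $x_{n+1}/\|x_{n+1}\|$ converges to a unit vector $X$. We have $L^*L\le A^*A\le I$. By (1), $L$ is isometric on the $v$-dimensional space $V=(\ker L)^\perp$, so $A^*A=I$ on $V$.

Since the step at $x_0$ is zero, $\ell(x_{n+1})=\ell(x_n)$. As $\sigma_n\to0$ and $\sigma_{n+j}\ge\sigma_n/2$, the Cauchy estimates give $LX=0$ and $\|AX\|\ge1/2$. Hence $X\perp V$ and $AX\perp AV$. The $(v+1)$-th exterior power of $A$ has therefore norm at least $1/2$, a contradiction.
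\end{proof}

We need some elementary geometry of $\H^q$. For $x=(z,w)\in\H^q$ and $t\in\H$ set $x[t]\coloneqq(z-\rho(x)+t,w)$. Then $t\mapsto x[t]$ is a complex geodesic through $x$, and $\rho(x[t])=\Re t$. We call $\{x[t]:t\ge\rho(x)\}$ the {\sl vertical ray} of $x$. If $x'=(z',w')$, $\rho=\rho(x)$ and $\rho'=\rho(x')$, then
$$2\sqrt{\rho\rho'}\cosh\frac{k(x,x')}2=|\rho+\rho'+\omega|,\qquad \omega\coloneqq\|w-w'\|^2+i\,\Im(z-z'-2\langle w,w'\rangle).$$
The function $\delta(x,x')\coloneqq|\omega|^{1/2}$ is the Kor\'anyi--Cygan distance between the vertical projections of $x$ and $x'$ to the boundary. It satisfies the triangle inequality \cite{Cy}. The formula above gives, for $t>0$,
\begin{equation}\label{gauge}
\Big|\log\frac\rho{\rho'}\Big|\le k(x,x'),\qquad \delta(x,x')^2\le2\sqrt{\rho\rho'}\sinh\frac{k(x,x')}2,\qquad k(x[t],x'[t])\le\frac{2\delta(x,x')}{\sqrt t}.
\end{equation}
If $f$ has Denjoy--Wolff point $\infty$ and dilation $\lambda\le1$, then $\rho\circ f\ge\rho/\lambda$ by Julia's lemma.

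\begin{lemma}\label{ray}
Let $f$ be a hyperbolic self-map of $\H^q$ with Denjoy--Wolff point $\infty$ and CSM $(\B^u,\ell,\tau)$.
\begin{enumerate}
\item For every $L>0$ there is $C>0$ such that, if $k(x,f(x))\le L$, the forward orbit and the vertical ray of $x$ are at Hausdorff distance at most $C$.
\item For every $x$ we have $J_u\ell(x[t])\to1$ as $t\to+\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) At each step of the orbit, $\rho$ is multiplied by a factor between $1/\lambda>1$ and $e^L$. By \eqref{gauge},
$$\delta(x,f^m(x))\le\sum_{i=1}^m\sqrt{2\sinh(L/2)\,\rho(f^i(x))}\le C'\sqrt{\rho(f^m(x))},$$
where $C'$ depends only on $L$ and $\lambda$. So $f^m(x)$ is within distance $2C'$ of $x[\rho(f^m(x))]$, and we can take $C=2C'+L$.

(2) We may assume $x=(1,0)$. Let $t_n\to\infty$ and $\Delta_n(z,w)\coloneqq(t_nz,\sqrt{t_n}\,w)$. Choose $m_n$ so that $f^{m_n}(x)$ is within distance $C$ of $x[t_n]=\Delta_n(x)$. Passing to a subsequence, we have
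$$\tau^{-m_n}\circ\ell\circ\Delta_n\to\psi\colon\H^q\to\B^u,\qquad \Delta_n^{-1}(f^{m_n+i}(x))\to p_i\in\H^q\quad(i\in\Z).$$
We must show that $J_u\psi(x)=1$. We have $\psi(p_i)=\tau^i(\ell(x))$, so $k(p_0,p_i)=k(\psi(p_0),\psi(p_i))$ by Theorem \ref{known}(1). Also $J_u\psi(p_0)=1$ by Lemma \ref{orbit}(1).

Choose ball coordinates in which $p_0=0$, $\psi(0)=0$ and $\psi'(0)$ is the orthogonal projection onto $\C^u$. By Cartan's uniqueness theorem $\psi$ is the identity on the slice $Z=\B^q\cap\C^u$. Hence $J_u\psi=1$ on $Z$. Since $\|\psi(p_i)\|=\|p_i\|$, the Schwarz lemma gives $\|\psi'(0)p_i\|=\|p_i\|$, that is, $p_i\in Z$.

Back in $\H^q$, the points $p_i$ stay within distance $C$ of $\{(t,0):t>0\}$, and $\rho(p_{i+1})\ge\rho(p_i)/\lambda$. So they converge to the boundary points $\infty$ and $0$ as $i\to\pm\infty$. The slice $Z$ then contains the complex geodesic joining these two points, and thus $x\in Z$.
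\end{proof}

\begin{lemma}\label{blocks}
For every $0<\theta\le1$ there is $C_\theta>0$ with the following property. Let $(x_n)$ be an orbit of a parabolic self-map of $\H^q$ with Denjoy--Wolff point $\infty$. Set $\rho_n\coloneqq\rho(x_n)$ and $\sigma_n\coloneqq k(x_n,x_{n+1})$, and assume $\sigma_0\le1$. Then for every $j\ge1$ there is $n\ge0$ such that
$$\rho_{n+j}\le(1+\theta)\rho_n,\qquad\sigma_{n+j}\ge\sigma_n/2,\qquad\delta(x_0,x_{n+j})\le C_\theta\, j\sqrt{\sigma_0\rho_n}.$$
\end{lemma}
\begin{proof}
The sequences $\rho_i$ and $1/\sigma_i$ are nondecreasing. Set $\mu_i\coloneqq\rho_i/\sigma_i$, and divide the indices into the blocks $\{i:(1+\theta)^l\le\mu_i<(1+\theta)^{l+1}\}$, $l\in\Z$.

Suppose that every block has at most $j$ elements. Then $\mu_i$ grows at least exponentially. The divergence rate is zero, so $\log\rho_i=o(i)$. Hence $\sum\sigma_i<\infty$ and the orbit converges in $\H^q$, which is impossible.

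We can therefore take the least $n$ such that $n$ and $n+j$ lie in the same block. The first two inequalities hold for this $n$, and each block contains at most $j+1$ of the indices $0,\dots,n+j$. Set $\mu\coloneqq2\rho_n/\sigma_0$. For $i<n+j$, \eqref{gauge} gives
$$\delta(x_i,x_{i+1})^2\le\rho_i(e^{\sigma_i}-1)\le2\rho_i\sigma_i\le2\min\Big\{\sigma_0^2\mu_i,\frac{4\rho_n^2}{\mu_i}\Big\}=4\sigma_0\rho_n\min\Big\{\frac{\mu_i}\mu,\frac\mu{\mu_i}\Big\}.$$
Take square roots and sum block by block. The resulting two geometric series, of ratio $(1+\theta)^{-1/2}$, give the third inequality.
\end{proof}

\begin{lemma}\label{contraction}
Let $f$ be hyperbolic with CSM $(\B^u,\ell,\tau)$, and let $g$ be a parabolic map commuting with $f$. Set $\hat g\coloneqq\Gamma_f(g)$ and $d\coloneqq\type(f,g)$. Then $\hat g$ has a fixed point $y_0$. Moreover, for every $R>0$ there are $c_0,C_0>0$ such that
$$\nu_{d+1}(\hat g^j,y)\le C_0e^{-c_0j}$$
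for all $j\ge0$ and all $y$ within distance $R$ of $\{\tau^m(y_0):m\in\Z\}$.
\end{lemma}
\begin{proof}
The existence of $y_0$ follows from \cite{GdF}; we recall the argument. In suitable coordinates on $\H^u$ we have $\tau(z,w)=(z/\lambda,Uw/\sqrt\lambda)$, with $0<\lambda<1$ and $U$ unitary. The first component of $\hat g(z,0)$ commutes with $z\mapsto z/\lambda$. By Heins' theorem \cite{He} it equals $az$ for some $a>0$. The other components tend to $0$ on the imaginary axis, so they vanish. Since $c(\hat g)=c(g)=0$, we get $a=1$.

As $\hat g$ commutes with $\tau$, it suffices to prove the estimate on compact sets. Use ball coordinates with $y_0=0$. By Herv\'e's theorem (\cite{H}, see also \cite[Chapters 2.1--2.2]{Ab}), there is a linear slice $M$ of $\B^u$ on which $\hat g$ is an automorphism and which contains the image of every limit of iterates of $\hat g$. Let $\pi$ be the orthogonal projection onto $M^\perp$. The maps $\pi\circ\hat g^j$ vanish on $M$ and tend to $0$ locally uniformly.

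Fix $r<1$. By the Cauchy estimates there is $j_0$ such that $\|\pi(\hat g^{j_0}(y))\|\le\frac12\|\pi(y)\|$ on the invariant ball $\|y\|<r$. Hence $\pi\circ\hat g^j$, and therefore its differential, decays exponentially on compact sets. This proves the estimate with $m\coloneqq\dim M$ in place of $d$. Since $J_m\hat g^j(0)=1$ for all $j$, Theorem \ref{known}(1) shows that $\type(\hat g)=m$. So $m=d$ by Theorem \ref{known}(2).
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm-types}]
By Theorem \ref{known}(2), both $\Gamma_f(g)$ and $\Gamma_g(f)$ have type $d$, so $d\le\min\{u,v\}$. The map $\Gamma_g(f)$ has positive divergence rate, so $d\ge1$. If $g$ has nonzero step everywhere, the automorphism in its CSM has no fixed point and is therefore parabolic. It commutes with $\Gamma_g(f)$, so $d\le v-1$ by Theorem \ref{known}(3).

Set $r\coloneqq v$ in case (1) and $r\coloneqq v+1$ in case (2). It remains to prove that $u+r-q\le d$. Assume by contradiction that
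\begin{equation}\label{absurd}
u+r-q\ge d+1.
\end{equation}
Commuting maps without fixed points have the same Denjoy--Wolff point unless both are hyperbolic \cite[Theorem 3.3]{Br}. We may thus work in $\H^q$, with common Denjoy--Wolff point $\infty$. Let $\ell,\tau,\hat g,y_0$ be as in Lemma \ref{contraction}.

\smallskip\noindent{\sl Step 1: an upper bound.}
In case (1), choose $x^*$ with $\ell(x^*)=\tau^m(y_0)$ for some $m\geq 0$. This is possible because $\B^u=\bigcup_m\tau^{-m}(\ell(\H^q))$. Then $\ell(g(x^*))=\ell(x^*)$, and hence $k(f^n(x^*),g(f^n(x^*)))\to0$. In case (2), let $x^*$ be a point of zero step. In both cases the set $O\coloneqq\{f^m(g^n(x^*)):m,n\ge0\}$ satisfies
\begin{equation}\label{small}
\inf_{x\in O}k(x,g(x))=0.
\end{equation}
On $O$ we have $k(x,f(x))\le k(x^*,f(x^*))$. Moreover $\ell(O)$ lies within distance $k(\ell(x^*),y_0)$ of the $\tau$-orbit of $y_0$. Since $\ell\circ g^j=\hat g^j\circ\ell$, we can combine \eqref{sylvester} and \eqref{absurd} with Lemmas \ref{ray}(1) and \ref{contraction}. We obtain $c_0,C_0>0$ such that
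\begin{equation}\label{upper}
J_u\ell(g^j(x))\,J_rg^j(x)\le\nu_{d+1}(\hat g^j,\ell(x))\le C_0e^{-c_0j}
\end{equation}
for all $j\geq 0$ and all $x$ within distance $1$ of the vertical ray of a point of $O$.

\smallskip\noindent{\sl Step 2: choice of a disc.}
Fix $0<\varepsilon<c_0/(50q)$. Fix $0<\theta\le1$ so small that all points $(z,w)$ with $|z-1|\le\theta$ and $\|w\|^2\le\theta$ lie in $\H^q$, within distance $\varepsilon_0/2$ of $(1,0)$. By \eqref{small} there is $x_0\in O$ whose $g$-orbit satisfies, in the notation of Lemma \ref{blocks},
\begin{equation}\label{choice}
\sigma_0\le1,\qquad 4C_\theta\sqrt{\sigma_0}\le\varepsilon\varepsilon_0.
\end{equation}
These inequalities persist if $x_0$ is replaced by a later point of its orbit. By Lemma \ref{orbit} we may therefore also assume that $J_rg^j(x_n)\ge1/4$ for all $n,j\ge0$ with $\sigma_{n+j}\ge\sigma_n/2$.

Let $j$ be large, and let $n$ be given by Lemma \ref{blocks}. Set
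$$T\coloneqq\varepsilon j,\qquad a\coloneqq\frac{T-1}{T+1},\qquad\gamma(\xi)\coloneqq x_n\Big[T\rho_n\frac{1+\xi}{1-\xi}\Big],\quad\xi\in\D.$$
Then $\gamma(-a)=x_n$, so
\begin{equation}\label{left}
J_rg^j(\gamma(-a))\ge1/4.
\end{equation}
The point $\gamma(0)$ lies on the vertical ray of $x_n\in O$. Hence \eqref{upper} holds at $\gamma(\xi)$ for $|\xi|=1/4$.

\smallskip\noindent{\sl Step 3: the other end of the disc.}
We claim that for $j$ large
\begin{equation}\label{right}
J_u\ell(g^j(\gamma(a)))\ge1/4.
\end{equation}
Let $\beta$ be a Heisenberg translation followed by a dilation, chosen so that $\beta(x_{n+j}[t\rho_n])=(t,0)$ for $t\in\H$. Then $\rho\circ\beta=\rho/\rho_n$. Write
$$\beta\big(g^j(x_n[t\rho_n])\big)=(t+\phi(t),\chi(t)),\qquad t\in\H.$$
Since $\rho\circ g\ge\rho$, we have $\Re\phi\ge\|\chi\|^2\ge0$. Also $\phi(1)=\rho_{n+j}/\rho_n-1\in[0,\theta]$. By the Schwarz--Pick lemma, $\|\chi(t)\|^2\le|\phi(t)|\le\theta t$ for real $t\ge1$.

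Take $t=T^2$ and dilate by $1/t$. By the choice of $\theta$, the point $g^j(\gamma(a))$ is within distance $\varepsilon_0/2$ of $x_{n+j}[T^2\rho_n]$. By \eqref{gauge}, Lemma \ref{blocks} and \eqref{choice},
$$k\big(x_{n+j}[T^2\rho_n],x_0[T^2\rho_n]\big)\le\frac{2C_\theta\, j\sqrt{\sigma_0\rho_n}}{T\sqrt{\rho_n}}\le\frac{\varepsilon_0}2.$$
Since $T^2\rho_n\ge T^2\rho_0\to\infty$ as $j\to\infty$, the claim follows from Lemma \ref{ray}(2) and \eqref{equi}.

\smallskip\noindent{\sl Step 4: conclusion.}
Take logarithms in \eqref{upper} at $x=\gamma(\xi)$ and average over $|\xi|=1/4$. By \eqref{left} and \eqref{right}, Lemma \ref{harnack} applies to $g^j$ on the disc $\gamma$ and to $\ell$ on the disc $g^j\circ\gamma$. Therefore
$$c_0j-\log C_0\le\frac{100q}{1-a}=50q(\varepsilon j+1)$$
for all large $j$. This contradicts the choice of $\varepsilon$.
\end{proof}

\section{Examples in the unit ball}\label{examples}

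For $K\ge0$ let
$$V^K\coloneqq\{(\zeta,w)\in\C^2:\Re\zeta>K+2(\Im w)^2\}.$$
The map $(\zeta,w)\mapsto(\zeta+w^2-K,w)$ is a biholomorphism from $V^K$ onto $\H^2$. The fibers of $V^K$ over the $w$-plane are half-planes. The commuting self-maps $(2\zeta,w)$ and $(\zeta,w+1)$ of $V^0$ are, up to a change of coordinates, those of Ostapyuk \cite{O} which are used in \cite{AB2}. The second one is an automorphism. We shall deform this pair so that the parabolic map acquires zero step.

\begin{proposition}\label{fibers}
Let $K=e^{200}$. There is a holomorphic function $h\colon V^K\to\H$, univalent on each fiber, such that the images $\Omega_w$ of the fibers satisfy, for all $w\in\C$ and $t\ge0$,
\begin{equation}\label{invariant}
e^t\Omega_w\subset\Omega_w,\qquad\Omega_w\subset\Omega_{w+t},\qquad\bigcup_{t\ge0}e^{-t}\Omega_w=\H,
\end{equation}
and
\begin{equation}\label{absorbing}
\bigcup_{t\ge0}\Omega_{w+t}=\H.
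\end{equation}
\end{proposition}
\begin{proof}
All roots, logarithms and arguments are principal.

\smallskip\noindent{\sl Step 1: definition of $h$.}
On $V^K$ set
$$s\coloneqq\sqrt{\zeta+w^2},\qquad a\coloneqq s+w,\qquad b\coloneqq s-w,$$
so that $ab=\zeta$ and $|a|\le\sqrt{|\zeta|}+2|w|$. The inequality $\Re(s^2)>|w|^2$ gives
\begin{equation}\label{cone}
|\arg s|<\frac\pi4,\qquad\Re a>0,\qquad\Re b>0,\qquad(\Im a)^2+(\Im b)^2<2\,\Re a\,\Re b.
\end{equation}
In particular $\Re(b/a)>0$, and $2s/\zeta=1/a+1/b$ has positive real part. Define
$$L\coloneqq\log(\zeta+a),\qquad m\coloneqq1-\frac1L,\qquad E\coloneqq1+\frac ba+\frac{2s}\zeta.$$
Then $\Re E>1$, $\Re L>200$ and $|\Im L|<\pi/2$. Hence
\begin{equation}\label{args}
|\arg L|<1/100,\qquad|\arg m|<1/100.
\end{equation}
Using $\partial_wa=a/s$, $\partial_\zeta a=1/(2s)$ and $\zeta+a=a(1+b)$, we compute
\begin{equation}\label{derL}
\zeta\,\partial_wL=\frac2E,\qquad\zeta\,\partial_\zeta L=1-\frac1{(1+b/a)(1+b)}.
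\end{equation}
Note that $(r\zeta,w)\in V^K$ for $r\ge1$. Set $h\coloneqq e^H$, where
$$H(\zeta,w)\coloneqq\log\zeta-\log\log\zeta+\int_1^\infty\Big(\frac1{L(r\zeta,w)}-\frac1{\log(r\zeta)}\Big)\frac{dr}r.$$
The difference under the integral is $O(|r\zeta|^{-1/2})$, locally uniformly in $w$. So $H$ is holomorphic, and for fixed $w$
\begin{equation}\label{infinity}
H=\log\zeta-\log\log\zeta+o(1)\qquad\text{as }\zeta\to\infty.
\end{equation}
Differentiating under the integral sign and using \eqref{derL}, we get
\begin{equation}\label{derH}
\partial_\zeta H=\frac m\zeta,\qquad p\coloneqq-\frac{\partial_wH}{\partial_\zeta H}=\int_1^\infty\frac2{m(\zeta,w)\,(EL^2)(r\zeta,w)}\,\frac{dr}{r^2}.
\end{equation}

\smallskip\noindent{\sl Step 2: the functions $\zeta/m$ and $p$ have positive real part.}
We claim that at every point of $V^K$:
\begin{itemize}
\item[i)] if $\arg\zeta\ge\pi/6$, then $\arg L>0$ and $\arg m>0$;
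\item[ii)] if $\arg\zeta<\pi/6$, then $\arg E\ge-\arctan32$.
\end{itemize}
In case i), \eqref{cone} gives $\Im(\zeta+a)\ge|\zeta|/2-\sqrt{2|\zeta|}>0$. So $\Im L>0$ and $\Im m=\Im L/|L|^2>0$.

In case ii), $\arg(s/\zeta)>-5\pi/12>-\arctan32$. It is then enough to prove the same lower bound for $\arg(1+b/a)$. This is clear if $|b|\le32|a|$, because $\Re(b/a)>0$. If $|b|>32|a|$, then \eqref{cone} gives $|\Im b|<|b|/4$, so $|\arg b|<\pi/12$. Hence $\arg(b/a)=2\arg b-\arg\zeta>-\pi/3$, and the claim follows.

By i) and \eqref{args} we always have $\arg\zeta-\arg m<\pi/2$. Next consider
$$\Theta\coloneqq\arg m(\zeta,w)+2\arg L(r\zeta,w)+\arg E(r\zeta,w).$$
The points $(\zeta,w)$ and $(r\zeta,w)$ fall under the same case. In case i) we have $\Theta>\arg E>-\pi/2$. In case ii) we have $\Theta>-3/100-\arctan32>-\pi/2$.

The domain $V^K$ and the functions $m,L,E$ are symmetric under complex conjugation of both variables. Hence $|\arg\zeta-\arg m|<\pi/2$ and $|\Theta|<\pi/2$. By \eqref{derH}, this completes Step 2.

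\smallskip\noindent{\sl Step 3: proof of \eqref{invariant}.}
Consider the holomorphic vector fields
$$X\coloneqq\frac\zeta m\,\partial_\zeta,\qquad Y\coloneqq p\,\partial_\zeta+\partial_w.$$
Along their real trajectories $\Im w$ is constant and $\Re\zeta$ increases. Since $|\zeta/m|\le2|\zeta|$ and $|p|\le1$, the trajectories exist in $V^K$ for all positive times. By \eqref{derH},
$$XH=1,\qquad Xw=0,\qquad YH=0,\qquad Yw=1.$$
This proves the two inclusions in \eqref{invariant}.

Along a trajectory of $X$ the function $\Im H$ is constant, and $\zeta\to\infty$ because $\Re(1/m)\ge1/2$. So $|\Im H|\le\pi/2$ by \eqref{infinity}. The inequality is strict because $H$ is an open map. Thus $h$ takes values in $\H$. Since $\Re\partial_\zeta H>0$ and the fibers are convex, $H$ is univalent on each fiber, and so is $h$.

By \eqref{infinity}, $e^{-t}h(te^t\xi,w)\to\xi$ as $t\to+\infty$, locally uniformly for $\xi\in\H$. Hurwitz's theorem gives the last assertion of \eqref{invariant}.

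\smallskip\noindent{\sl Step 4: proof of \eqref{absorbing}.}
We have
\begin{equation}\label{second}
H=\log\zeta-\log L+\int_1^\infty N(r\zeta,w)\frac{dr}r,\qquad N\coloneqq\frac1{(1+b/a)(1+b)L}.
\end{equation}
Indeed, by \eqref{derL} the two sides have the same $\zeta$-derivative, and both satisfy \eqref{infinity}.

Fix $w\in\C$ and $\xi\in\H$. We evaluate \eqref{second} at $(\xi\log t,w+t)$, which lies in $V^K$ for $t$ large. After the substitution $r=t^x$ the integral becomes
$$\int_0^\infty\log t\cdot N(t^x\xi\log t,w+t)\,dx.$$
At the points $(t^x\xi\log t,w+t)$ we have, for $t$ large and all $x>0$,
$$|1+b/a|\ge1,\qquad|L|\ge\log(\Re w+t),\qquad|1+b|\ge\max\{1,|b|\},\qquad|b|\ge\tfrac15\min\{t^{x/2},t^{x-1}\}.$$
The last bound follows from $b=\zeta/a$ and the bound on $|a|$ in Step 1. Hence the integrand is dominated by a fixed integrable function, and it tends to $0$ for $x>1$. For $x<1$ we have $a\sim2t$, $b\to0$ and $L\sim\log t$, so the integrand tends to $1$. Thus the integral tends to $1$.

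Since also $L(\xi\log t,w+t)\sim\log t$, we conclude that
$$h(\xi\log t,w+t)\to e\,\xi\qquad\text{as }t\to+\infty.$$
The convergence is locally uniform in $\xi\in\H$ by Montel's theorem. Now \eqref{absorbing} follows from Hurwitz's theorem.
\end{proof}

To pass to higher dimension we apply, fiber by fiber, the extension operator of Roper and Suffridge \cite{RS}. See \cite{El} for its use with semigroups.

\begin{proof}[Proof of the converse in Theorem \ref{thm-types}]
The inequalities force $q\ge2$. In case (2) let $K$ and $h$ be as in Proposition \ref{fibers}. In case (1) let $K=0$ and $h(\zeta,w)=\zeta$. Then \eqref{invariant} still holds, with $\Omega_{w+t}=\Omega_w$.

Let $r_w$ be the reciprocal of the hyperbolic density of $\Omega_w$, normalized so that for $\H$ it would equal $\Re z$. The domain
$$\{(\zeta,w,y)\in\C^2\times\C^{q-2}:\|y\|^2<\Re\zeta-K-2(\Im w)^2\}$$
is biholomorphic to $\B^q$. Choose a holomorphic square root of the nonvanishing function $\partial_\zeta h$ on the convex domain $V^K$. The map $(h,w,\sqrt{\partial_\zeta h}\;y)$ sends the domain above biholomorphically onto
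$$\Omega\coloneqq\{(z,w,y):z\in\Omega_w,\ \|y\|^2<r_w(z)\}.$$
The hyperbolic density decreases with the domain and is continuous under increasing unions. So \eqref{invariant} shows that $e^{-t}r_w(e^tz)$ increases to $\Re z$ as $t\to+\infty$, and that $r_{w+t}(z)$ is nondecreasing in $t$. In case (2) the latter tends to $\Re z$ by \eqref{absorbing}. In case (1) it is equal to $\Re z-2(\Im w)^2$.

Let $I,I'\subset\{1,\dots,q-2\}$. Let $A$ be the diagonal matrix with entries $1$ at the indices in $I$ and $1/2$ at the other indices. Define $B$ in the same way from $I'$. By the above, $\Omega$ is forward invariant under the commuting flows
$$F_t(z,w,y)\coloneqq(e^tz,w,e^{t/2}A^ty),\qquad G_t(z,w,y)\coloneqq(z,w+t,B^ty).$$
Write $y_I$ for the vector of coordinates with index in $I$. Then
\begin{align*}
\bigcup_{t\geq 0}F_t^{-1}(\Omega)&=\{\|y_I\|^2<\Re z\},\\
\bigcup_{t\geq 0}G_t^{-1}(\Omega)&=\begin{cases}\{\|y_{I'}\|^2+2(\Im w)^2<\Re z\}&\text{in case (1)},\\ \{\|y_{I'}\|^2<\Re z\}&\text{in case (2)},\end{cases}\\
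\bigcup_{t\geq 0}(F_t\circ G_t)^{-1}(\Omega)&=\{\|y_{I\cap I'}\|^2<\Re z\}.
\end{align*}
Each of these increasing unions is the product of a domain biholomorphic to a ball and a complex Euclidean space.

Set $f\coloneqq F_1|_\Omega$ and $g\coloneqq G_1|_\Omega$. The map of any quasi-model for $f$, for $g$ or for $(f,g)$ extends to the corresponding union by means of the functional equation. The extension is constant along the Euclidean factor, because the target is Kobayashi hyperbolic. Hence in each case the projection to the ball factor gives the CSM. Consequently
$$\type(f)=1+|I|,\qquad\type(f,g)=1+|I\cap I'|,\qquad\type(g)=\begin{cases}2+|I'|&\text{in case (1)},\\ 1+|I'|&\text{in case (2)}.\end{cases}$$

The map $f$ acts on its model by $(z,y_I)\mapsto(ez,\sqrt e\,y_I)$, so it is hyperbolic. The map $g$ has no fixed points. It acts on its model by a Heisenberg translation in case (1), and by the identity in case (2). By Theorem \ref{known}(1), $g$ is parabolic. Its step is nowhere zero in case (1) and identically zero in case (2).

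Finally, the inequalities of Theorem \ref{thm-types} say exactly that $\{1,\dots,q-2\}$ has subsets with $|I|=u-1$, $|I\cap I'|=d-1$, and $|I'|=v-2$ in case (1) or $|I'|=v-1$ in case (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-types}]
Both sets of inequalities in Theorem \ref{thm-types} imply $1\le u\le q-1$ and $1\le v\le q$. Conversely, if $v\le q-1$ use case (2) with $d=\min\{u,v\}$. If $v=q$ use case (1) with $d=u$.
\end{proof}

\end{document}
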